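# A short proof of the transcendence criteria for stammering continued fractions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An algebraic number is expected to look random in every expansion where it has no evident reason not to. For digits in an integer base, this expectation goes back to Borel [4]. For continued fractions, the evident exceptions are the rational and the quadratic numbers. Whether the other real algebraic numbers have unbounded partial quotients is an open question, usually traced to Khintchine [8].

What can be proved is that long blocks of partial quotients do not recur too early. Results of this kind were drawn from the Schmidt Subspace Theorem in three variables in [7, 11, 2]. Adamczewski and Bugeaud [1] passed to four variables and obtained two much stronger criteria. Bugeaud [5] later removed a restriction from the second one.

We give a short proof of both criteria, including Bugeaud's improvement. In [1] and [5], the Subspace Theorem produces a linear relation between products of numerators and denominators of convergents, and most of the work consists in ruling this relation out. In the proof below, the relation is never examined. The Subspace Theorem is invoked once, there are no cases to distinguish, and the only other input is the basic formulas for convergents.

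The criteria are stated in Section 2, where the earlier proofs are also discussed. Section 3 records a consequence for block complexity. Sections 4 and 5 contain the proofs.

## 2. The criteria for stammering continued fractions

Throughout, $\mathbf a=a_1a_2\ldots$ is an infinite word whose letters are positive integers, and
$$\alpha=[0;a_1,a_2,\ldots].$$
The convergents of $\alpha$ are written $p_\ell/q_\ell$, with $p_{-1}=q_0=1$ and $q_{-1}=p_0=0$. If $V$ is a non-empty finite word of length $|V|$ and $w>1$ is real, then $V^w$ stands for the prefix of $VVV\ldots$ of length $\lceil w|V|\rceil$.

Following [1], Condition $(*)_w$ means that $\mathbf a$ is not eventually periodic and begins with $V^w$ for arbitrarily long words $V$. The first criterion is Theorem 1 of [1].

**Theorem 1 (Adamczewski and Bugeaud).** *The number $\alpha$ is transcendental under either of the following assumptions:*

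*(a) Condition $(*)_w$ holds for some $w\ge2$;*

*(b) Condition $(*)_w$ holds for some $w>1$, and $(q_\ell^{1/\ell})_{\ell\ge1}$ is bounded.*

The second criterion lets the repetitions start later. For $w>1$ and $w'\ge0$, Condition $(**)_{w,w'}$ means that $\mathbf a$ is not eventually periodic and that, for arbitrarily long words $V$, it has a prefix $UV^w$ with $|U|\le w'|V|$. The word $U$ may be empty.

**Theorem 2 (Adamczewski and Bugeaud; Bugeaud).** *If Condition $(**)_{w,w'}$ holds for some $w>1$ and some $w'\ge0$, and if $(q_\ell^{1/\ell})_{\ell\ge1}$ is bounded, then $\alpha$ is transcendental.*

Theorem 2 of [1] is this statement under the additional hypothesis
$$w>(2w'+1)\frac{\log M}{\log m}-w',$$
where $M$ and $m$ are the upper and lower limits of $q_\ell^{1/\ell}$. The form given above is equivalent to Theorem 3.1 of [5].

We deduce both results from one statement about the tails
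$$\alpha_\ell=[0;a_{\ell+1},a_{\ell+2},\ldots]\qquad(\ell\ge0),$$
which form the orbit of $\alpha=\alpha_0$ under the Gauss map. A repeated block in $\mathbf a$ forces two of them to be close.

**Theorem 3.** *Suppose that $\mathbf a$ is not eventually periodic and that, for some $\varepsilon>0$,*
$$\inf_{0\le r<t}\ q_t^{\varepsilon}\,|\alpha_r-\alpha_t|=0.$$
*Then $\alpha$ is transcendental.*

A closely related criterion, expressed in terms of denominators, is stated by Lin [9, Remark 1.8]. Our contribution is the proof, which we now compare with its predecessors.

The proofs of the two criteria in [1] use the Subspace Theorem six times in all, together with Roth's theorem. Bugeaud's proof of Theorem 2 uses it four times. Both papers treat bounded and unbounded $|U|$ separately. In the second case, they arrange that $U$ and $V$ end with different letters, and then estimate a quotient of two reversed continued fractions in order to identify the exceptional hyperplane.

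The closest earlier argument that we know is Lin's [9, Section 3], which deals more generally with two algebraic numbers. It descends from four variables to three and then to two by explicit elimination. It still needs the division into cases and the normalization of last letters. It also needs a separate lemma on linear relations between convergents, itself proved with the Subspace Theorem.

Two recent papers are also relevant. Stephan [14, Section 4] makes Bugeaud's argument quantitative for bounded partial quotients, keeping the analysis of the exceptional hyperplane. Maucourant and Simon [10] prove an analogue for cocompact arithmetic Fuchsian groups, and clarify Bugeaud's computations by reading the four linear forms as the entries of a matrix. Their setting excludes the modular group, so their theorem does not contain those above. Our comparison with [10] is limited to its statement and set-up.

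## 3. An application to the complexity of algebraic continued fractions

Let $p_{\mathbf a}(n)$ count the different words of length $n$ that occur in $\mathbf a$. This number may be infinite. Theorem 3 allows two occurrences of a block to overlap, so the pigeonhole principle alone turns it into Theorem 1.1 of [5].

**Theorem 4 (Bugeaud).** *If $\alpha$ is algebraic of degree at least three, then $p_{\mathbf a}(n)/n$ tends to infinity.*

Automatic sequences satisfy $p_{\mathbf a}(n)=O(n)$, by a theorem of Cobham [6]. Thus, as noted in [5], Theorem 4 settles Problems 1 and 3 of [1].

## 4. Proofs of Theorems 1 to 3

We write $\|\mathbf y\|$ for the largest absolute value of the coordinates of $\mathbf y$. The one deep result that we use is the Subspace Theorem in its original form; see [12] or [13, Chapter VI].

**Theorem A (W. M. Schmidt).** *Let $d\ge2$ and $\eta>0$. Let $\Lambda_1,\ldots,\Lambda_d$ be linearly independent linear forms in $d$ variables with real algebraic coefficients. Then finitely many proper subspaces of $\mathbf Q^d$ cover all the non-zero points $\mathbf y\in\mathbf Z^d$ with*
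$$|\Lambda_1(\mathbf y)\cdots\Lambda_d(\mathbf y)|<\|\mathbf y\|^{-\eta}.$$

Several ingredients below are borrowed. The integer points and the forms $L_1,\ldots,L_4$ are those of [1]. The upper bounds (3) are essentially those of [5], and the expression of $L_1$ as a determinant occurs in [9]. A lower bound for $|L_2|$ appears in [14], where the pair $L_1,L_2$ serves to treat subspaces of dimension two. Restricting linear forms to a subspace and descending on its dimension is a standard way of using Theorem A; see [13, 3].

The point that we add is the combination of (4) and (5). *Every* subproduct of $L_1L_2L_3L_4$ containing $L_1L_2$ is small, while $L_1/L_2$ tends to zero without vanishing. As a result, Theorem A applies on any rational subspace containing infinitely many of our points, whatever its dimension and its equations.

We first recall some classical facts, valid for every irrational $\alpha$ in $(0,1)$. Put $\theta_\ell=q_\ell\alpha-p_\ell$ for $\ell\ge-1$.

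**Lemma 1.** *For every $\ell\ge0$,*
$$\theta_\ell=-\alpha_\ell\,\theta_{\ell-1}\qquad\text{and}\qquad 0<|\theta_{\ell-1}|\le q_\ell^{-1}.\tag{1}$$
*If an irrational $\beta\in(0,1)$ has the same first $\ell$ partial quotients as $\alpha$, then*
$$|\alpha-\beta|\le q_\ell^{-2}\le2^{1-\ell}.\tag{2}$$

**Proof.** We have $p_\ell q_{\ell-1}-p_{\ell-1}q_\ell=\pm1$ and $\alpha=f(\alpha_\ell)$, where
$$f(z)=\frac{p_\ell+p_{\ell-1}z}{q_\ell+q_{\ell-1}z}.$$
Hence $\theta_\ell+\alpha_\ell\theta_{\ell-1}=0$ and $|\theta_{\ell-1}|=(q_\ell+q_{\ell-1}\alpha_\ell)^{-1}$, which gives (1). Both $\alpha$ and $\beta$ lie in $f([0,1])$, and $|f'|\le q_\ell^{-2}$ on $[0,1]$. Finally, $q_\ell^2\ge2^{\ell-1}$ follows by induction from $q_{\ell+2}\ge2q_\ell$. ∎

**Proof of Theorem 3.** Suppose that $\alpha$ is algebraic. The forms
$$L_1=\alpha^2X_1-\alpha(X_2+X_3)+X_4,\quad L_2=\alpha X_1-X_2,\quad L_3=\alpha X_1-X_3,\quad L_4=X_1$$
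are linearly independent and have real algebraic coefficients.

Let $0\le r<t$ and put $\delta=|\alpha_r-\alpha_t|$. Since $\mathbf a$ is not eventually periodic, $\delta>0$. Consider the integer point
$$\mathbf x=(q_{r-1}q_t-q_rq_{t-1},\ \ q_{r-1}p_t-q_rp_{t-1},\ \ p_{r-1}q_t-p_rq_{t-1},\ \ p_{r-1}p_t-p_rp_{t-1}).$$
Each coordinate is a difference of two numbers in $[0,q_t^2]$, so $\|\mathbf x\|\le q_t^2$. Expanding and using (1), we find
$$
\begin{aligned}
L_1(\mathbf x)&=\theta_{r-1}\theta_t-\theta_r\theta_{t-1}=\theta_{r-1}\theta_{t-1}(\alpha_r-\alpha_t),\\
L_2(\mathbf x)&=q_{r-1}\theta_t-q_r\theta_{t-1}=-\theta_{t-1}(q_r+q_{r-1}\alpha_t),\\
L_3(\mathbf x)&=\theta_{r-1}q_t-\theta_rq_{t-1}=\theta_{r-1}(q_t+q_{t-1}\alpha_r),\\
L_4(\mathbf x)&=q_{r-1}q_t-q_rq_{t-1}.
\end{aligned}
$$
By (1) again,
$$|L_1(\mathbf x)|\le\frac{\delta}{q_rq_t},\qquad|L_2(\mathbf x)|\le\frac{2q_r}{q_t},\qquad|L_3(\mathbf x)|\le\frac{2q_t}{q_r},\qquad|L_4(\mathbf x)|\le q_rq_t.\tag{3}$$
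These four bounds have product $4\delta$, and the last two are at least $1$. Therefore
$$\prod_{i\in I}|L_i(\mathbf x)|\le4\delta\qquad\text{whenever }\{1,2\}\subseteq I\subseteq\{1,2,3,4\}.\tag{4}$$
The first two identities also show that $L_2(\mathbf x)\ne0$ and
$$0<\left|\frac{L_1(\mathbf x)}{L_2(\mathbf x)}\right|=\frac{|\theta_{r-1}|\,\delta}{q_r+q_{r-1}\alpha_t}\le\delta.\tag{5}$$

By hypothesis, for each $n\ge1$ we can choose a pair $r_n<t_n$ for which $\delta_n=|\alpha_{r_n}-\alpha_{t_n}|$ satisfies $4\delta_n<q_{t_n}^{-\varepsilon}/n$. Let $\mathbf x_n$ be the corresponding point. Among the subspaces of $\mathbf Q^4$ that contain $\mathbf x_n$ for infinitely many $n$, including $\mathbf Q^4$ itself, take one of least dimension. Call it $E$, let $d=\dim E$, and keep only the indices $n$ with $\mathbf x_n\in E$.

By (5), the ratios $L_1(\mathbf x_n)/L_2(\mathbf x_n)$ are non-zero and tend to zero, so they are not all equal. Hence the restrictions of $L_1$ and $L_2$ to $E$ are linearly independent, and $d\ge2$. The restrictions of all four forms have rank $d$. We can therefore extend $\{1,2\}$ to a set $I$ of $d$ indices such that the forms $L_i$, $i\in I$, are linearly independent on $E$.

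Choose $d$ of the variables $X_1,\ldots,X_4$ that form a system of coordinates on $E$. On $E$, the remaining variables are rational linear combinations of these. So the $L_i$, $i\in I$, become $d$ independent forms in $d$ variables with real algebraic coefficients. In these coordinates, $\mathbf x_n$ becomes a non-zero point $\mathbf y_n\in\mathbf Z^d$ with $\|\mathbf y_n\|\le\|\mathbf x_n\|\le q_{t_n}^2$. By (4),
$$\prod_{i\in I}|L_i(\mathbf x_n)|\le4\delta_n<q_{t_n}^{-\varepsilon}\le\|\mathbf y_n\|^{-\varepsilon/2}.$$
Theorem A now places the points $\mathbf x_n$ in finitely many proper subspaces of $E$. One of them contains $\mathbf x_n$ for infinitely many $n$, which contradicts the minimality of $d$. ∎

**Proof of Theorem 2.** Fix $K>1$ with $q_\ell\le K^\ell$ for all $\ell\ge1$, and then $\varepsilon>0$ with $K^{\varepsilon(w'+1)}<2^{w-1}$. Let $UV^w$ be a prefix of $\mathbf a$ with $|U|\le w'|V|$. Put $r=|U|$, $s=|V|$ and $t=r+s$, so that $t\le(w'+1)s$.

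The tails $\alpha_r$ and $\alpha_t$ share their first $\lceil ws\rceil-s\ge(w-1)s$ partial quotients. Applying (2) to these two numbers gives
$$q_t^{\varepsilon}\,|\alpha_r-\alpha_t|\le K^{\varepsilon(w'+1)s}\,2^{1-(w-1)s}.$$
The right-hand side tends to zero as $s$ tends to infinity. Since $s$ can be taken arbitrarily large, Theorem 3 applies. ∎

**Proof of Theorem 1.** Part (b) is the case $w'=0$ of Theorem 2. Under (a), the word $\mathbf a$ begins with $VV$ for words $V$ of arbitrarily large length $t$. For each such $t$, the numbers $\alpha_0=\alpha$ and $\alpha_t$ share their first $t$ partial quotients. By (2),
$$q_t\,|\alpha_0-\alpha_t|\le q_t^{-1},$$
so Theorem 3 applies with $\varepsilon=1$. ∎

## 5. Proof of Theorem 4

If $\mathbf a$ is unbounded, then $p_{\mathbf a}(n)$ is infinite for all $n$. Otherwise, there is $K>1$ with $q_\ell\le K^\ell$ for all $\ell\ge1$. Let $\varepsilon>0$. As $\alpha$ is not quadratic, $\mathbf a$ is not eventually periodic. As $\alpha$ is algebraic, the infimum $c$ in Theorem 3 is then positive.

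Among the tails $\alpha_\ell$ with $0\le\ell\le p_{\mathbf a}(n)$, two have the same first $n$ partial quotients, say $\alpha_r$ and $\alpha_t$ with $r<t$. By (2),
$$c\le q_t^{\varepsilon}\,|\alpha_r-\alpha_t|\le K^{\varepsilon p_{\mathbf a}(n)}\,2^{1-n}.$$
Taking logarithms, we obtain
$$\liminf_{n\to\infty}\frac{p_{\mathbf a}(n)}{n}\ge\frac{\log2}{\varepsilon\log K}.$$
Since $\varepsilon$ is arbitrary, the theorem follows. ∎
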